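\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\bd}{\mathrm{Bd}}

\title{A short proof of the domination bounds for\\ $r$-independence complexes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $r$-independence complex $\ind_r(G)$ consists of the vertex sets of a graph $G$ that induce no component with more than $r$ vertices. Deshpande, Shukla and Singh bounded its homological connectivity in terms of the distance $r$-domination number and the $r$-set domination number. We prove one statement that contains and strengthens both bounds. The proof is a single induction on the number of vertices, in which $\ind_r(G)$ is built from the star of a vertex by attaching cones. The same decomposition gives a sharp bound, and it recovers the results of those authors on chordal graphs.
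\end{abstract}

\vspace{.1in}
\hrule

\section{Introduction}

The independent sets of a graph $G$ form a simplicial complex, called its {\it independence complex}. Lower bounds on the connectivity of this complex are a standard tool for finding independent transversals, and many of them are expressed through domination parameters \cite{AB,RM}. For instance, Meshulam \cite[Theorem 1.2]{RM} showed that its reduced homology vanishes in degree $k-1$ when the total domination number of $G$ exceeds $2k$.

For an integer $r\geq 1$, call $A\subseteq V(G)$ {\it $r$-independent} if no component of the induced subgraph $G[A]$ has more than $r$ vertices. These sets form the {\it $r$-independence complex} $\ind_r(G)$, which for $r=1$ is the independence complex. Szab\'o and Tardos \cite{ST} bounded its connectivity for graphs of bounded degree. Its homotopy type was found for paths by Paolini and Salvetti \cite{PS}, and for cycles and other families by Deshpande and Singh \cite{DS}. Deshpande, Shukla and Singh \cite{DSS} related it to the following two parameters.

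\begin{definition}
The {\it distance $r$-domination number} $\gamma_r(G)$ is the least size of a set $D\subseteq V(G)$ such that every vertex is within distance $r$ of $D$.
\end{definition}

\begin{definition}
A {\it dominating $r$-collection} is a family of connected vertex sets, each of size at most $r$, such that every vertex is within distance $1$ of some member. The {\it $r$-set domination number} $\omega_r(G)$ is the least size of such a family.
\end{definition}

Their main theorem is as follows. Throughout, $\tilde H_j$ denotes reduced integral homology and $k\geq 0$ is an integer.

\begin{theorem}[{\cite[Theorem 2]{DSS}}]\label{thm:dss}
For every graph $G$ and every $r\geq 1$:
\begin{itemize}
\item[(i)] $\gamma_r(G)>2k$ implies $\tilde H_j(\ind_r(G))=0$ for $j\leq k+r-2$;
\item[(ii)] $\omega_r(G)>2k$ implies $\tilde H_j(\ind_r(G))=0$ for $j\leq k-1$.
\end{itemize}
\end{theorem}

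Choosing one vertex from each member of a dominating $r$-collection shows that $\gamma_r(G)\leq\omega_r(G)$. So our main result, which draws the conclusion of (i) from the hypothesis of (ii), contains both parts.

\begin{theorem}[See Theorem \ref{thm:inside}]\label{thm:main}
For every graph $G$ and every $r\geq 1$, if $\omega_r(G)>2k$, then $\tilde H_j(\ind_r(G))=0$ for all $j\leq k+r-2$.
\end{theorem}

The proof in \cite{DSS} deletes an edge and applies the Mayer--Vietoris sequence. The resulting intersection is complicated: it has to be covered by subcomplexes, all multiple intersections of these have to be determined, and the Hurewicz and nerve theorems are then applied, once for each part. The case $r=1$ is quoted from \cite{RM}. We instead fix a vertex $v$ and sort the simplices $\sigma$ by the component of $v$ in $G[\sigma\cup\{v\}]$. Each intersection that arises is then an iterated suspension of the $r$-independence complex of a smaller graph, so the induction closes at once. We need neither the nerve theorem, nor homotopy groups, nor Meshulam's theorem.

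The closest earlier argument is the treatment of chordal graphs in \cite[Lemma 12 and Theorem 13]{DSS}, from which we take the idea of starting with the star of a vertex. It uses sets of exactly $r$ vertices attached to $v$, and needs special hypotheses on $v$. Our change is to use the whole component of $v$, however large, and to proceed in order of size. This works at every vertex of every graph. For $r=1$, arguments with the stars of a vertex and of its neighbours are well known; see \cite{Bar,En}. A different route to bounds of this kind is the domination bound of Aharoni and Berger \cite{AB} for arbitrary complexes, reproved in \cite[Theorem 3.11]{Tay} by an induction over hypergraphs. In particular, it implies Theorem \ref{thm:dss}(ii). We do not use it.

Our decomposition also gives the other two theorems of \cite{DSS}. Here we follow the outline of the original proofs, with fewer verifications.

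\begin{theorem}[{\cite[Theorem 3]{DSS}}]\label{thm:chordal}
For every nonempty chordal graph $G$ and every $r\geq 1$:
\begin{itemize}
\item[(i)] $\ind_r(G)$ has the homotopy type of a point or of a wedge of spheres;
\item[(ii)] $\omega_r(G)>k$ implies $\tilde H_j(\ind_r(G))=0$ for $j\leq rk-1$;
\item[(iii)] each sphere in such a wedge has dimension $rs-1$ for some integer $s\geq 1$.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem 4]{DSS}}]\label{thm:construction}
Given $r\geq 2$ and positive integers $k_1,\dots,k_m$, not necessarily distinct, there is a chordal graph $G$ with $\ind_r(G)\simeq\bigvee_{p=1}^m\bS^{rk_p-1}$.
\end{theorem}

Section \ref{sec:prel} fixes notation. Section \ref{sec:main} proves Theorem \ref{thm:main} and ends with a sharp refinement. Theorems \ref{thm:chordal} and \ref{thm:construction} are proved in Section \ref{sec:chordal}.

\section{Preliminaries}\label{sec:prel}

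Graphs are finite and simple. A nonempty set $C\subseteq V(G)$ is {\it connected} if $G[C]$ is connected. We write $N[C]$ for $C$ together with all neighbours of its vertices, and $G-U$ for $G[V(G)\setminus U]$. If $C$ is a union of $m$ connected sets of size at most $r$, then
\begin{equation}\label{eq:omega}
\omega_r(G)\leq m+\omega_r(G-N[C]),
\end{equation}
because adding these sets to a dominating $r$-collection of $G-N[C]$ gives one of $G$.

Every simplicial complex contains the empty simplex. The {\it empty graph} has no vertices. It has $\omega_r=0$, and its $r$-independence complex is $\{\emptyset\}=\bS^{-1}$, whose reduced homology is nonzero only in degree $-1$.

The {\it star} of a vertex $v$ in a complex $K$ is the cone $\st(v)=\{\sigma\in K:\sigma\cup\{v\}\in K\}$. The {\it join} of complexes on disjoint vertex sets is $K\ast L=\{\sigma\cup\tau:\sigma\in K,\ \tau\in L\}$. For a nonempty finite set $S$, let $\overline S$ be the complex of all its subsets and $\bd(S)$ the complex of its proper subsets. Then $\overline S\ast L$ is a cone. Since $\bd(S)$ is a sphere of dimension $|S|-2$, the join $\bd(S)\ast L$ is the iterated suspension $\Sigma^{|S|-1}L$. Hence
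\begin{equation}\label{eq:susp}
\tilde H_{j-1}(\bd(S)\ast L)\cong\tilde H_{j-|S|}(L).
\end{equation}
With these conventions, \eqref{eq:susp} and the reduced Mayer--Vietoris sequence hold in all degrees, even if one of the complexes involved is $\{\emptyset\}$.

The following standard lemma is needed only in Section \ref{sec:chordal}. A wedge with no summands is a point.

\begin{lemma}[{\cite[Lemma 10.4(ii)]{Bj}}]\label{lem:wedge}
If a simplicial complex is the union of contractible subcomplexes $X_0,\dots,X_n$, and $X_h\cap X_i\subseteq X_0$ whenever $1\leq h<i\leq n$, then it is homotopy equivalent to $\bigvee_{i=1}^n\Sigma(X_0\cap X_i)$.
\end{lemma}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix a nonempty graph $G$ and any vertex $v$ of $G$. Stars are taken in $\ind_r(G)$.

\begin{definition}
A {\it blocker} of $v$ is an $r$-independent set $S\subseteq V(G)\setminus\{v\}$ such that $|S|\geq r$ and $S\cup\{v\}$ is connected. For a blocker $S$, put $G_S=G-N[S\cup\{v\}]$.
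\end{definition}

List the blockers as $S_1,\dots,S_n$, where $n\geq 0$, in order of nondecreasing size. Put
\[
X_i=\overline{S_i}\ast\ind_r(G_{S_i}),\qquad F_0=\st(v),\qquad F_i=F_{i-1}\cup X_i.
\]
Each $X_i$ is a cone. It is a subcomplex of $\ind_r(G)$, since no edge joins $S_i$ to $G_{S_i}$.

\begin{lemma}\label{lem:filtration}
We have $F_n=\ind_r(G)$, and $F_{i-1}\cap X_i=\bd(S_i)\ast\ind_r(G_{S_i})$ for $1\leq i\leq n$.
\end{lemma}

\begin{proof}
For $\sigma\in\ind_r(G)$, let $c(\sigma)\subseteq\sigma$ be the set of vertices other than $v$ in the component of $v$ in $G[\sigma\cup\{v\}]$. We make three observations.
\begin{itemize}
\item[(a)] {\it $\sigma\in F_0$ if and only if $|c(\sigma)|<r$.} Indeed, the other components of $G[\sigma\cup\{v\}]$ are components of $G[\sigma]$.
\item[(b)] {\it If $\sigma\notin F_0$, then $c(\sigma)=S_h$ for some $h$, and $\sigma\in X_h$.} Indeed, $c(\sigma)$ is a blocker by (a). As $v\notin\sigma$, the rest of $\sigma$ lies in other components, so it avoids $N[c(\sigma)\cup\{v\}]$.
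\item[(c)] {\it If $\sigma\in X_i$, then $c(\sigma)\subseteq S_i$, with equality if and only if $S_i\subseteq\sigma$.} Indeed, $S_i\cup\{v\}$ is connected and no edge joins it to $G_{S_i}$.
\end{itemize}
By (b), $F_n=\ind_r(G)$. Now let $\sigma\in X_i$. If $S_i\not\subseteq\sigma$, then $|c(\sigma)|<|S_i|$ by (c), so $\sigma\in F_{i-1}$ by (b). If $S_i\subseteq\sigma$, then $c(\sigma)=S_i$. This set has at least $r$ elements and is contained in no $S_h$ with $h<i$, so $\sigma\notin F_{i-1}$ by (a) and (c).
\end{proof}

\begin{cor}\label{cor:step}
If $\tilde H_j(\ind_r(G))\neq 0$, then $\tilde H_{j-|S|}(\ind_r(G_S))\neq 0$ for some blocker $S$ of $v$.
\end{cor}

\begin{proof}
Take the least $i$ with $\tilde H_j(F_i)\neq 0$. Since $F_0$ is a cone, $i\geq 1$. The Mayer--Vietoris sequence
\[
0=\tilde H_j(F_{i-1})\oplus\tilde H_j(X_i)\longrightarrow\tilde H_j(F_i)\longrightarrow\tilde H_{j-1}(F_{i-1}\cap X_i)
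\]
shows that the last group is nonzero. By Lemma \ref{lem:filtration} and \eqref{eq:susp}, that group is $\tilde H_{j-|S_i|}(\ind_r(G_{S_i}))$.
\end{proof}

\begin{theorem}\label{thm:inside}
If $G$ is nonempty and $\tilde H_j(\ind_r(G))\neq 0$, then $\omega_r(G)\leq 2(j-r+2)$.
\end{theorem}

\begin{proof}
We use induction on $|V(G)|$. Take $S$ from Corollary \ref{cor:step} and put $s=|S|\geq r$. Then
\[
\omega_r(G_S)\leq 2(j-s+1).
\]
If $G_S$ is nonempty, this follows from the induction hypothesis, as $r\geq 1$. If $G_S$ is empty, then $j-s=-1$ and both sides are $0$.

The connected set $S\cup\{v\}$ is the union of one connected set of size $r$ and $s-r+1$ singletons. By \eqref{eq:omega} and $s\geq r$,
\[
\omega_r(G)\leq (s-r+2)+2(j-s+1)=2j-s-r+4\leq 2(j-r+2).\qedhere
\]
\end{proof}

If $\omega_r(G)>2k$, then $G$ is nonempty, and Theorem \ref{thm:inside} shows that $\tilde H_j(\ind_r(G))\neq0$ forces $j>k+r-2$. This completes the proof of Theorem \ref{thm:main}, and hence of Theorem \ref{thm:dss}.

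\medskip

Covering $S\cup\{v\}$ more economically gives a further bound, which is not needed elsewhere.

\begin{proposition}\label{prop:sharp}
For every graph $G$, if $\tilde H_j(\ind_r(G))\neq 0$, then $r\,\omega_r(G)\leq 2(j+1)$.
\end{proposition}

\begin{proof}
We use induction on $|V(G)|$. For the empty graph both sides are $0$. Otherwise take $S$ from Corollary \ref{cor:step} and put $s=|S|$. It suffices to write $S\cup\{v\}$ as a union of at most $2s/r$ connected sets of size at most $r$, since \eqref{eq:omega} then gives $r\,\omega_r(G)\leq 2s+2(j-s+1)$.

Partition $S$ into the components of $G[S]$. As long as two parts have fewer than $r$ vertices in total, merge them. Let $m$ be the final number of parts. Then $s\geq mr/2$: for $m=1$ use $s\geq r$, and for $m\geq 2$ average over all pairs of parts.

The parts of size $r$ were never merged, so they are connected. Add $v$ to each smaller part. The resulting set is connected, since every component of $G[S]$ contains a neighbour of $v$. If there is a smaller part, we have covered $S\cup\{v\}$ by $m\leq 2s/r$ sets. If there is none, then $s=mr$, and including the set $\{v\}$ gives a cover by $m+1\leq 2s/r$ sets.
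\end{proof}

\begin{example}
The cycle $C_{r+3}$ has $\omega_r=2$, and $\ind_r(C_{r+3})\simeq\bS^{r-1}$ by \cite[Section 4]{DS}. The $r$-independence complex of a disjoint union is the join of the complexes of its components. So $t$ disjoint copies of $C_{r+3}$ have $\omega_r=2t$ and $\ind_r\simeq\bS^{rt-1}$. Thus equality occurs in Proposition \ref{prop:sharp} for all $r,t\geq 1$.
\end{example}

\section{Chordal graphs}\label{sec:chordal}

A graph is {\it chordal} if it has no induced cycle of length at least $4$. A vertex is {\it simplicial} if its neighbours are pairwise adjacent. By a theorem of Dirac \cite{Di}, every nonempty chordal graph has such a vertex. At a simplicial vertex, Lemma \ref{lem:filtration} gives the splitting of \cite[Theorem 13]{DSS}; for $r=1$ see \cite{En}.

\begin{lemma}\label{lem:split}
If $v$ is a simplicial vertex of $G$, then its blockers $S_1,\dots,S_n$ are connected and have size $r$, and
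\[
\ind_r(G)\simeq\bigvee_{i=1}^n\Sigma^r\,\ind_r(G-N[S_i]).
\]
\end{lemma}

\begin{proof}
Each component of $G[S_i]$ contains a neighbour of $v$, and the neighbours of $v$ are pairwise adjacent. Hence $S_i$ is connected and $N[S_i\cup\{v\}]=N[S_i]$. Being $r$-independent, $S_i$ has size exactly $r$.

By Lemma \ref{lem:filtration} and observations (a) and (c) in its proof,
\[
F_{i-1}\cap X_i=\bd(S_i)\ast\ind_r(G-N[S_i])\subseteq F_0 .
\]
So $X_h\cap X_i\subseteq F_0$ for $h<i$, and $F_0\cap X_i\cong\Sigma^{r-1}\ind_r(G-N[S_i])$. Apply Lemma \ref{lem:wedge} with $X_0=F_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chordal}]
We show by induction on $|V(G)|$ that $\ind_r(G)$ is homotopy equivalent to a wedge, possibly with no summands, of spheres $\bS^{rs-1}$ with integers $s\geq\omega_r(G)$. This gives (i) and (ii). It also gives (iii), since homology determines the dimensions of the spheres in a wedge.

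Apply Lemma \ref{lem:split} at a simplicial vertex. Consider one summand $\Sigma^r\ind_r(H)$, where $H=G-N[S_i]$. The graph $H$ is chordal, and $\omega_r(G)\leq 1+\omega_r(H)$ by \eqref{eq:omega}. If $H$ is empty, then the summand is $\bS^{r-1}$ and $\omega_r(G)=1$. Otherwise, by induction, the summand is homotopy equivalent to a wedge of spheres $\bS^{r(s+1)-1}$ with $s+1\geq\omega_r(H)+1\geq\omega_r(G)$.
\end{proof}

The following construction is that of \cite{DSS}, with disjoint cliques in place of its long paths.

\begin{proof}[Proof of Theorem \ref{thm:construction}]
For $1\leq p\leq m$, let $H_p$ be the disjoint union of $k_p-1$ complete graphs on $r+1$ vertices. Then $\ind_r(H_p)$ is a join of $k_p-1$ spheres $\bS^{r-1}$, so it is $\bS^{r(k_p-1)-1}$.

Take the disjoint union of $H_1,\dots,H_m$, a path $v_1\cdots v_r$, and vertices $x_1,\dots,x_m$. Form $G$ by making $\{v_r,x_1,\dots,x_m\}$ a clique and joining $x_p$ to every vertex of $H_q$ for all $q\neq p$. Every vertex of every $H_q$ is simplicial in $G$, so it lies on no induced cycle of length at least $4$. The other vertices induce a clique with a pendant path. Hence $G$ is chordal.

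The vertex $v_1$ is simplicial. Its blockers are the sets $S_p=\{v_2,\dots,v_r,x_p\}$, and $G-N[S_p]=H_p$. By Lemma \ref{lem:split},
\[
\ind_r(G)\simeq\bigvee_{p=1}^m\Sigma^r\,\bS^{r(k_p-1)-1}=\bigvee_{p=1}^m\bS^{rk_p-1}.\qedhere
\]
\end{proof}

\end{document}
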